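\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{definition}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{fact}[lem]{Fact}
\newtheorem*{THM}{Theorem}
\newtheorem*{COR}{Corollary}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\id}{id}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\VL}{V_{\lambda+1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\uhr}{\mathord{\upharpoonright}}
\newcommand{\ol}{\overline}

\begin{document}

\begin{center}
{\Large\bfseries A Surjective Failure of Shelah's Bound in
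$\boldsymbol{L(\pw(\aleph_\omega))}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{4mm}

\begin{center}\bfseries Abstract\end{center}
\begin{quote}\small
We show that, relative to Woodin's axiom $I0$, the following is consistent with $ZFC+GCH$: in $L(\pw(\aleph_\omega))$, the supremum $\Theta$ of the ordinals onto which $\pw(\aleph_\omega)$ can be mapped is a weakly inaccessible limit of measurable cardinals. Thus Shelah's bound $\aleph_{\omega_4}$ need not apply to the surjective size of $\pw(\aleph_\omega)$ in this inner model. Dimonte had derived this configuration from generic $I0$ at $\aleph_\omega$, leaving its consistency open. Our main tool is a distributivity theorem for reduced products over $L(\VL)$. It allows us to collapse $\lambda$ to $\aleph_\omega$ while keeping all cardinals and measurable cardinals of $L(\VL)$ above $\lambda$.
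\end{quote}
\vspace*{2mm}

\paragraph{Introduction.}
The power set of a singular cardinal is strongly constrained by the power sets below it. The best known instance is \textbf{Shelah's bound} (\cite{Sh94}):

\medskip
\textit{If $\aleph_\omega$ is a strong limit cardinal, then $2^{\aleph_\omega}<\aleph_{\omega_4}$.}
\medskip

Although this is a statement about subsets of $\aleph_\omega$, its proof applies the Axiom of Choice to much larger families. It therefore does not relativize to $L(\pw(\aleph_\omega))$, the least inner model of $ZF$ containing all these subsets. In that model, the size of the power set is measured by
\[
\Theta:=\sup\{\beta\in\Ord \mid \text{there is a surjection from }\pw(\aleph_\omega)\text{ onto }\beta\}.
\]

In $ZF$ alone, $\Theta$ can be large. Arthur Apter and Peter Koepke obtained surjective failures of the Singular Cardinals Hypothesis at $\aleph_\omega$ from a measurable cardinal (\cite{AK}). Moti Gitik and Peter Koepke made $\Theta$ arbitrarily large without large cardinals (\cite{GK}), and Anne Fernengel and Peter Koepke did so together with Dependent Choice (\cite{FK}). These models are symmetric extensions built to contain the required surjections. In the last two, the set of bounded subsets of $\aleph_\omega$ already fails to be well-orderable. There is far less freedom in $L(\pw(\aleph_\omega))$, formed in a model of $ZFC$ in which $\aleph_\omega$ is a strong limit. This model well-orders $H(\aleph_\omega)$ and satisfies $DC_{\aleph_\omega}$, and every surjection in it is definable from ordinals and a subset of $\aleph_\omega$.

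At very large cardinals, models of this form have a rich theory. Hugh Woodin's \textbf{axiom $\boldsymbol{I0(\lambda)}$} asserts that there is an elementary embedding $j:L(\VL)\to L(\VL)$ with critical point below $\lambda$. It implies that $L(\VL)=L(\pw(\lambda))$ resembles $L(\mathbb R)$ under determinacy: there $\lambda^+$ is measurable, and the corresponding $\Theta$ is a weakly inaccessible limit of measurable cardinals (\cite{Wo}). Some features of this picture have been obtained by forcing from supercompactness assumptions. Arthur Apter and Menachem Magidor constructed a model of $ZF+DC_{\aleph_\omega}$ in which $\aleph_{\omega+1}$ is measurable (\cite{AM}). Vincenzo Dimonte, Alejandro Poveda and Sebastiano Thei obtained the perfect set property in $L(V_{\kappa+1})$ for a large singular cardinal $\kappa$ (\cite{DPT}).

Concerning $\Theta$, Dimonte introduced in \cite{Di} the hypothesis \textbf{generic $\boldsymbol{I0}$ at $\boldsymbol{\aleph_\omega}$}. He proved that it makes $\Theta$ weakly inaccessible in $L(\pw(\aleph_\omega))$, and that a stronger form of it makes $\Theta$ a limit of measurable cardinals. This hypothesis implies that $\aleph_\omega$ is J\'onsson, and \cite{Di} gives no consistency proof for it. So the problem was left open: if $\aleph_\omega$ is a strong limit, can $L(\pw(\aleph_\omega))$ satisfy that $\Theta$ is weakly inaccessible, or at least that $\Theta>\aleph_{\omega_4}$?

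We answer this positively, starting from $I0$ itself.

\begin{THM}
Let $V\vDash ZFC$, let $j$ witness $I0(\lambda)$, and assume $2^{\kappa}=\kappa^+$ for $\kappa=\crit(j)$. Then there is a generic extension $V[G]$ by countably closed forcing in which $\lambda=\aleph_\omega$ and $GCH$ holds below $\aleph_\omega$, such that $N:=L(\VL)^V$ and $W:=L(\pw(\aleph_\omega))^{V[G]}$ are related as follows:
\begin{itemize}
\item $W=N[G]$ and $\Theta^W=\Theta^N$,
\item above $\lambda$, the models $N$ and $W$ have the same cardinals and the same regular cardinals,
\item every measurable cardinal of $N$ above $\lambda$ is measurable in $W$.
\end{itemize}
In $W$, the cardinal $\aleph_{\omega+1}$ is measurable, $\Theta$ is a regular limit of measurable cardinals, and $\pw(\aleph_\omega)$ can be mapped onto $\pw(\beta)$ for every $\beta<\Theta$.
\end{THM}

\begin{COR}
If $ZFC+\exists\lambda\ I0(\lambda)$ is consistent, then so is
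\[
ZFC+GCH+\text{``}L(\pw(\aleph_\omega))\vDash\Theta\text{ is a weakly inaccessible limit of measurable cardinals''}.
\]
In this theory, $L(\pw(\aleph_\omega))\vDash\Theta=\aleph_\Theta>\aleph_{\omega_4}$.
\end{COR}

The forcing is a full support product of L\'evy collapses, and we do not lift $j$ to the extension. Instead we prove that, from the point of view of $N$, the product modulo finite sets is distributive for well-ordered families of any length. This is analogous to the theorem of Henle, Mathias and Woodin that, under suitable Ramsey hypotheses, $\pw(\omega)/\mathrm{fin}$ adds no sets of ordinals (\cite{HMW}).

Chapter 1 fixes notation and states the two results on $I0$ that we quote. In Chapter 2, we explain the limits of the theorem and formulate the distributivity result. Chapter 3 defines the forcing and identifies $W$ with $N[G]$. Chapter 4 provides the embeddings and limits which are used in Chapter 5 to prove distributivity. In Chapter 6, we deduce an approximation lemma and finish the proof of the theorem. Chapter 7 contains some closing remarks.

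\section{Basics.}

We work in $ZFC$. \emph{Almost all} $n$ means all but finitely many $n<\omega$. A partial order is \emph{$\le\mu$-closed} if every descending sequence of length at most $\mu$ has a lower bound. In a model of $ZF$, an uncountable cardinal $\gamma$ is \emph{measurable} if it carries a $\gamma$-complete nonprincipal ultrafilter.

Throughout, $N:=L(\VL)$, and $j:N\to N$ is elementary with critical point $\kappa_0<\lambda$. Its \emph{critical sequence} $\vec\kappa=(\kappa_n\mid n<\omega)$ is given by $\kappa_{n+1}:=j(\kappa_n)$. The $\kappa_n$ are inaccessible, and $\lambda=\sup_n\kappa_n$ by Kunen's theorem. Hence $|V_\lambda|=\lambda$. The symbols $V_\lambda$ and $\VL$ always refer to the ground model. We write $\Theta^N$ for the supremum of the ordinals which are surjective images of $\VL$ in $N$.

\begin{fact}[Woodin, {\cite[Lemma 22]{Wo}}; see also \cite{Ka}, \cite{Di2}]\label{woodin}
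Under $I0(\lambda)$, the following hold in $N$: $\lambda^+$ is measurable; $\Theta^N$ is regular and a limit of measurable cardinals; and for every $\beta<\Theta^N$ there is a surjection from $\VL$ onto $\pw(\beta)$.
\end{fact}

\begin{fact}[Dimonte--Friedman, \cite{DF}]\label{gch}
If $I0(\lambda)$ holds, then it holds in a generic extension in which $2^\kappa=\kappa^+$ for all regular $\kappa<\lambda$.
\end{fact}

\paragraph{Coding.}
For $f\in\VL$ and $i\in V_\lambda$, let $f[i]:=\{v\mid (i,v)\in f\}$. A family $(u_i\mid i\in I)$ in $\VL$ with $I\subseteq V_\lambda$ is coded by $\{(i,v)\mid i\in I,\ v\in u_i\}\in\VL$. In particular, finite tuples and $\omega$-sequences from $\VL$ are treated as elements of $\VL$.

\paragraph{Embeddings.}
By an \emph{embedding} we mean an elementary map $k:\VL\to\VL$. We allow the identity, with $\crit(\id):=\lambda$. An embedding $k$ fixes $V_{\crit(k)}$ pointwise and satisfies $k(u)=\bigcup_{\beta<\lambda}k(u\cap V_\beta)$. We therefore identify $k$ with $k\uhr V_\lambda\in\VL$. Then the operation $(k,u)\mapsto k(u)$ is definable over $\VL$. If $h$ and $k$ are embeddings, so is $h(k)$, and
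\[
h(k)\circ h=h\circ k.
\]

We also use Laver's \emph{inverse limits} (\cite{La97}). Let $(k_n\mid n<\omega)$ be embeddings with $\crit(k_n)\to\lambda$. For $v\in V_\lambda$, the value $k_n\circ\dots\circ k_i(v)$ is the same for almost all $i$, and we call it $K_n(v)$. For $u\in\VL$, let $K_n(u):=\bigcup_{\beta<\lambda}K_n(u\cap V_\beta)$. We write $K_n=k_n\circ k_{n+1}\circ\cdots$.

\begin{lem}\label{inv}
\begin{itemize}
\item[(a)] $K_n=k_n\circ K_{n+1}$.
\item[(b)] If $\crit(k_i)\ge\nu$ for all $i\ge n$, then $K_n$ fixes $V_\nu$ pointwise, and $K_n(u)\cap V_\nu=u\cap V_\nu$ for all $u\in\VL$.
\item[(c)] $K_n$ acts coordinatewise on finite tuples from $\VL$, and on functions from a subset of $\omega$ into $V_\lambda$.
\item[(d)] $K_n(u)$ is definable over $\VL$ from $u$ and $(k_i\mid i\ge n)$.
\end{itemize}
\end{lem}

\begin{proof}
On each $V_\beta$ with $\beta<\lambda$, the map $K_n$ agrees with a finite composition $k_n\circ\dots\circ k_i$. It follows that $K_n(u)\cap V_{K_n(\beta)}=K_n(u\cap V_\beta)$. Using this for limit $\beta$, statements (a)--(c) reduce to the corresponding statements about finite compositions. Statement (d) is clear from the definition.
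\end{proof}

\section{The Theorem}

Suppose that $ZFC$ holds and $\aleph_\omega$ is a strong limit. Three features of our theorem are unavoidable.

\begin{itemize}
\item \emph{The alephs have to be those of the inner model.} In the surrounding universe, we have $\Theta\le(2^{\aleph_\omega})^+<\aleph_{\omega_4}$.
\item \emph{The failure has to be surjective.} Given a sequence of $\beta$ distinct subsets of $\aleph_\omega$ in $L(\pw(\aleph_\omega))$, code it together with $H(\aleph_\omega)$ by a set of ordinals $B$ in that model. Shelah's bound in $L[B]$ yields $\beta<(\aleph_{\omega_4})^{L[B]}\le(\aleph_{\omega_4})^{L(\pw(\aleph_\omega))}$.
\item \emph{The cofinality has to be countable.} If $\mu$ is a singular strong limit of uncountable cofinality, then $L(\pw(\mu))\vDash AC$ by \cite{Sh97}, so its $\Theta$ is a successor cardinal there.
\end{itemize}

The danger in collapsing $\lambda$ to $\aleph_\omega$ is that the generic filter might well-order $\VL$ in order type $\lambda^+$, and so collapse all cardinals of $N$ between $\lambda^+$ and $\Theta^N$. We now state the result which excludes this.

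\begin{definition}
Let $\vec\mu=(\mu_n\mid n<\omega)$ be a strictly increasing sequence of inaccessible cardinals with limit $\lambda$. A sequence $\vec Q=(Q_n\mid n<\omega)$ of nonempty partial orders is \emph{adapted to $\vec\mu$} if, for all $n$, we have $Q_n\subseteq V_{\mu_{n+1}}$ and $Q_n$ is $\le 2^{\mu_n}$-closed.

The full product $Q:=\prod_nQ_n$ is ordered coordinatewise. We write $p\le^*q$ if $p(n)\le q(n)$ for almost all $n$. A set $D\subseteq Q$ is \emph{$*$-open} if $p\le^*q\in D$ implies $p\in D$.
\end{definition}

A $*$-open set is open and closed under changes at finitely many coordinates. Note that $Q\subseteq\VL$, so $Q$ is the same in $V$ and in $N$.

\begin{thm}[Distributivity Theorem]\label{dist}
Let $\vec Q$ be adapted to the critical sequence $\vec\kappa$ of $j$. If $\eta$ is an ordinal and $(D_\xi\mid\xi<\eta)\in N$ is a sequence of dense $*$-open subsets of $Q$, then $\bigcap_{\xi<\eta}D_\xi$ is dense in $Q$.
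\end{thm}

Theorem \ref{dist} needs no assumption on cardinal arithmetic, and its proof uses neither of the two quoted facts.

\section{The Forcing}\label{forcing}

In this chapter and in Chapter \ref{model}, we assume $2^{\kappa_0}=\kappa_0^+$. By elementarity, $2^{\kappa_n}=\kappa_n^+$ for all $n$.

\begin{definition}
Let $C:=\Col(\omega_1,{<}\kappa_0)$, $Q_n:=\Col(\kappa_n^{++},{<}\kappa_{n+1})$, $Q:=\prod_nQ_n$ and
\[
\PP:=C\times Q.
\]
Let $\PP_n:=C\times\prod_{i<n}Q_i$. The elements of the disjoint union $S:=\bigcup_n\PP_n$ are called \emph{stems}.
\end{definition}

The sequence $\vec Q$ is adapted to $\vec\kappa$, and $|S|=\lambda$ in $N$. Let $G$ be $V$-generic on $\PP$, let $G_n$ be its projection to $\PP_n$, and put $G_S:=\bigcup_nG_n$. As $\PP$ is countably closed, every $\omega$-sequence in $V[G]$ of elements of $V$ belongs to $V$.

\begin{lem}\label{below}
In $V[G]$, we have $\lambda=\aleph_\omega$, and $GCH$ holds below $\lambda$. Every subset of $\kappa_n^+$ in $V[G]$ belongs to $V[G_n]$.
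\end{lem}

\begin{proof}
The forcing $\PP_n$ has size $\kappa_n$ and the $\kappa_n$-chain condition, and $\prod_{i\ge n}Q_i$ is $\le\kappa_n^+$-closed. By Easton's lemma, all $\kappa_n^+$-sequences of ordinals in $V[G]$ lie in $V[G_n]$. So the infinite cardinals of $V[G]$ below $\lambda$ are $\omega$, $\omega_1$, and $\kappa_n,\kappa_n^+,\kappa_n^{++}$ for $n<\omega$.

The forcing $C$ gives $2^\omega=\omega_1$ and $2^{\omega_1}=\kappa_0$. Counting nice names shows that $2^{\kappa_n}=\kappa_n^+$ and $2^{\kappa_n^+}<\kappa_{n+1}$ in $V[G_n]$, and that $2^{\kappa_n^{++}}=\kappa_{n+1}$ in $V[G_{n+1}]$. Hence $GCH$ holds below $\lambda$ in $V[G]$.
\end{proof}

Since $\PP\in N$, the filter $G$ is also $N$-generic, and $N[G]\vDash ZF$. Let $W:=L(\pw(\lambda))^{V[G]}$. The next argument is known from \cite{DF} and \cite{Di}.

\begin{lem}\label{WNG}
$W=N[G]$, and $N[G]$ contains a surjection $e$ from $\VL$ onto $\pw(\lambda)^{V[G]}$.
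\end{lem}

\begin{proof}
Let $e(u):=\{\xi<\lambda\mid\exists s\in G_S\ (\xi,s)\in u\}$. Consider $X\subseteq\lambda$ in $V[G]$. By Lemma \ref{below}, there are $u_n\subseteq\kappa_n\times\PP_n$ in $V$ with $e(u_n)=X\cap\kappa_n$. The sequence of the $u_n$ is in $V$, and $X=e(\bigcup_nu_n)$. Thus $e$ is onto, and $W\subseteq N[G]$.

Conversely, $W$ includes $H(\lambda^+)^{V[G]}$. So it contains $V_\lambda$, all subsets of $V_\lambda$ in $V[G]$, and $(G_n\mid n<\omega)$. By countable closure,
\[
\VL=\{u\in W\mid u\subseteq V_\lambda\ \wedge\ \forall n\ \, u\cap V_{\kappa_n}\in V_\lambda\}.
\]
Hence $\VL\in W$ and $N\subseteq W$. Finally, a condition whose projections lie in all the $G_n$ is compatible with every member of $G$, and so belongs to $G$. This defines $G$ in $W$.
\end{proof}

\section{Embeddings and limits.}\label{tools}

\subsection{Outline.}

In Chapters \ref{tools} and \ref{proofdist}, we suppose that Theorem \ref{dist} fails. We pass to the least level $M$ of $N$ containing a counterexample, and to a shortest counterexample $(D_\xi\mid\xi<\eta)$ in $M$. Our aim is a somewhere dense set of conditions $p$ on which the least $\xi$ with $p\notin D_\xi$ is bounded below $\eta$. This will contradict the minimality of $\eta$.

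The bound comes from the fact that embeddings never decrease ordinals. Each of our conditions $p$ will be a limit of successive preimages, under suitable embeddings, of one fixed point of $\VL$. In \ref{limits}, we show that such limits preserve truth and do not increase definable ordinals. In \ref{hulls}, we construct the embeddings which determine the common starting point.

\subsection{The least level with an obstruction.}

Add to the language of set theory a constant $c$ for $\VL$. A \emph{level} is a transitive set with $\VL$ as an element which satisfies $ZF^-+V=L(c)$; here $ZF^-$ has Collection but not Power Set. Every level has the form $L_\alpha(\VL)$. Every element of $N$ belongs to a level, since $L_\theta(\VL)$ is a level for all sufficiently large regular $\theta$.

A \emph{term} is a function defined by a formula without further parameters, with value $\emptyset$ wherever the formula does not determine a unique value.

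\begin{definition}
An \emph{obstruction for $\vec\mu$ of length $\eta$} is a pair $(\vec Q,(D_\xi\mid\xi<\eta))$ such that $\vec Q$ is adapted to $\vec\mu$, every $D_\xi$ is dense and $*$-open in $Q$, and $\bigcap_{\xi<\eta}D_\xi=\emptyset$.
\end{definition}

This notion is absolute between $V$, $N$ and all levels.

\begin{lem}\label{obs}
Let $M$ be a level.
\begin{itemize}
\item[(a)] Let $\vec Q$ be adapted to $\vec\mu$, and let $(D_\xi\mid\xi<\eta)\in M$ be a sequence of dense $*$-open sets whose intersection is not dense. Then $M$ contains an obstruction for $\vec\mu$ of length $\eta$.
\item[(b)] If $M$ contains an obstruction for $\vec\mu$, then it contains one of the same length for every infinite subsequence of $\vec\mu$.
\item[(c)] If $M$ contains an obstruction for $(\mu_{n+1}\mid n<\omega)$, then it contains one for $\vec\mu$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), take $q$ with no extension in the intersection. Replace each $Q_n$ by the cone below $q(n)$, and restrict the $D_\xi$ accordingly.

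For (b), let the subsequence be $(\mu_{a_n}\mid n<\omega)$. The partial orders $Q'_n:=\prod_{a_n\le i<a_{n+1}}Q_i$ are adapted to it. Whether $p\in D_\xi$ depends only on $p\uhr[a_0,\omega)$. Hence the $D_\xi$ induce dense $*$-open subsets of $\prod_nQ'_n$ with empty intersection.

For (c), put a one-element partial order in front.
\end{proof}

By our assumption and (a), some level contains an obstruction for $\vec\kappa$. \textbf{From now on, $\boldsymbol M$ is the least such level.} The next lemma says that $M$ is good in the sense of \cite{La01}.

\begin{lem}\label{good}
Every element of $M$ has the form $\tau^M(u)$ for a term $\tau$ and some $u\in\VL$. Moreover, $j(M)=M$.
\end{lem}

\begin{proof}
Let $X$ be the set of all $\tau^M(u)$. Over $M$, there is a definable surjection $\Phi:\Ord^M\times\VL\to M$. If an existential statement with parameters from $X$ has a witness $\Phi(\beta,a)$, then minimizing $\beta$ for this $a$ gives a witness in $X$. So $X\prec M$. The transitive collapse of $X$ fixes $\VL$ pointwise. Its range is a level included in $M$ which contains an obstruction for $\vec\kappa$, and hence equals $M$. This proves the first claim.

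By elementarity, $j(M)$ is the least level containing an obstruction for $j(\vec\kappa)=(\kappa_{n+1}\mid n<\omega)$. By Lemma \ref{obs} (b) and (c), this is $M$.
\end{proof}

Let $A\subseteq\VL$ be the set of codes of tuples $(\varphi,u_1,\dots,u_l)$ with $u_i\in\VL$ and $M\vDash\varphi(u_1,\dots,u_l)$. Let
\[
\fA:=(\VL,\in,A),
\]
and let $\EE$ be the set of elementary embeddings of $\fA$ into itself. Both $A$ and $\EE$ are definable in $N$ from $M$ and $\VL$. Hence $j(A)=A$, $j(\EE)=\EE$, and $j\uhr\VL\in\EE$.

The set $\EE$ is closed under composition. Also $h(k)\in\EE$ for $h,k\in\EE$, because for each formula, the assertion that $k$ preserves it is first order over $\fA$.

\begin{definition}
Let $E_0$ be the set of embeddings $k$ such that
\[
M\vDash\varphi(u_1,\dots,u_l)\iff M\vDash\varphi(k(u_1),\dots,k(u_l))
\]
for all formulas $\varphi$ and all $u_i\in\VL$.

Let $E_{m+1}$ be the set of $k\in E_m$ with the following property: for all $a,b\in\VL$ and $\nu<\crit(k)$, there is $k'\in E_m$ with $\crit(k')>\nu$, $k'(b)=k(b)$ and $a\in\rg k'$.
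\end{definition}

Each $E_m$ is definable over $\fA$ without parameters. By Lemma \ref{good}, every $k\in E_0$ extends to an elementary map $\hat k:M\to M$, given by $\hat k(\tau^M(u)):=\tau^M(k(u))$.

The following is the square root argument of Martin and Laver (see \cite{La97}).

\begin{lem}\label{root}
$\EE\subseteq E_m$ for all $m<\omega$.
\end{lem}

\begin{proof}
Clearly $\EE\subseteq E_0$. Let $h\in\EE\cap E_m$, $a,b\in\VL$ and $\nu<\crit(h)$. Then $h$ itself witnesses
\[
\fA\vDash\exists k'\in E_m\ \big(\crit(k')>h(\nu)\ \wedge\ k'(h(b))=h(h(b))\ \wedge\ h(a)\in\rg k'\big).
\]
The parameters are the images under $h$ of $\nu$, $b$, $h(b)$ and $a$. By elementarity, the same formula holds of these. So $h\in E_{m+1}$.
\end{proof}

\subsection{Limits of preimages.}\label{limits}

A \emph{string} is a sequence $u=(u_n\mid n<\omega)$ in $\VL$. Its \emph{limit} is
\[
\lim u:=\{v\in V_\lambda\mid v\in u_n\text{ for almost all }n\}.
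\]
For a finite tuple $\vec u$ of strings, we write $\vec u_n$ for the tuple of their $n$-th entries and $\lim\vec u$ for the tuple of their limits.

The next lemma is a variant of the theorems of Laver (\cite{La97}, \cite{La01}) and Cramer (\cite{Cr}) on the elementarity of inverse limits. We prove the form that we need, including the bound on ordinals.

\begin{lem}[Limit Lemma]\label{limit}
Let $\vec u$ be a finite tuple of strings. Suppose that there are $k_n\in E_n$ with $\crit(k_n)\to\lambda$ and $k_n(\vec u_{n+1})=\vec u_n$ for all $n$. Then there is a level $\ol M\subseteq M$ such that:
\begin{itemize}
\item[(a)] for every formula $\varphi$, we have $\ol M\vDash\varphi(\lim\vec u)$ if and only if $M\vDash\varphi(\vec u_0)$,
\item[(b)] if $\tau$ is a term and $\tau^M(\vec u_0)$ is an ordinal, then $\tau^{\ol M}(\lim\vec u)\le\tau^M(\vec u_0)$.
\end{itemize}
\end{lem}

\begin{proof}
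Call a finite tuple $\vec w$ of strings \emph{coherent} if there are $n_0$ and embeddings $g_n\in E_{m_n}$ for $n\ge n_0$ such that
\[
m_n\to\infty,\qquad\crit(g_n)\to\lambda,\qquad g_n(\vec w_{n+1})=\vec w_n.
\]
In that case, the theory of $\vec w_n$ in $M$ is the same for all $n\ge n_0$. The tuple $\vec u$ is coherent. A coherent tuple $\vec w$ can be extended coherently in three ways.

\begin{enumerate}
\item \emph{By any constant string with value in $V_\lambda$.} Almost all $g_n$ fix this value.

\item \emph{By a string with a prescribed limit $a\in\VL$.} For $n\ge n_0$, let $a_n:=(g_n\circ g_{n+1}\circ\cdots)(a)$, and apply Lemma \ref{inv}.

\item \emph{By a string $(a_n\mid n<\omega)$ with $M\vDash\psi(\vec w_n,a_n)$ for almost all $n$, provided that $M\vDash\exists a\in c\ \psi(\vec w_n,a)$ for almost all $n$.} Increase $n_0$ so that $m_n\ge1$ for $n\ge n_0$, and choose $\nu_n<\crit(g_n)$ with $\nu_n\to\lambda$. Let $a_{n_0}$ be a witness at $n_0$. Given $a_n$, take $g'_n\in E_{m_n-1}$ with
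\[
\crit(g'_n)>\nu_n,\qquad g'_n(\vec w_{n+1})=\vec w_n,\qquad a_n\in\rg g'_n,
\]
and let $a_{n+1}$ be the preimage of $a_n$. The $g'_n$ witness coherence. As they lie in $E_0$, we have $M\vDash\psi(\vec w_n,a_n)$ for all $n\ge n_0$.
\end{enumerate}

Pass to a generic extension in which the set of strings of $V$ is countable. Starting from $\vec u$, perform $\omega$ many of these extension steps, each of them in $V$, with a suitable bookkeeping. We obtain a set $\mathcal S$ of strings of $V$, containing those of $\vec u$, with the following properties. All finite tuples from $\mathcal S$ are coherent; $\mathcal S$ contains all constant strings as in 1; every element of $\VL$ is the limit of a member of $\mathcal S$; and for all $\vec w$ from $\mathcal S$ and all $\psi$ as in 3, there is a string of witnesses in $\mathcal S$.

Let $\fB$ consist of the sequences $b=(\tau^M(\vec w_n)\mid n<\omega)$, where $\tau$ is a term and $\vec w$ is from $\mathcal S$. Each of them belongs to $V$. We identify sequences which agree for almost all $n$, and let $b\in^{\fB}b'$ if $b_n\in b'_n$ for almost all $n$. The constant $c$ is interpreted by the sequence with constant value $\VL$. For any finite tuple $\vec b$ from $\fB$, coherence provides elementary maps $\hat g_n:M\to M$ with
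\begin{equation}\label{thread}
\crit(g_n)\to\lambda\quad\text{and}\quad\hat g_n(\vec b_{n+1})=\vec b_n\text{ for almost all }n.
\end{equation}
So the theory of $\vec b_n$ in $M$ is eventually constant.

By induction on $\varphi$,
\begin{equation}\label{los}
\fB\vDash\varphi(\vec b)\iff M\vDash\varphi(\vec b_n)\text{ for almost all }n.
\end{equation}
Only the existential step from right to left needs an argument. Fix $n$ beyond the point where the theory of $\vec b_n$ has stabilized. By Lemma \ref{good}, a witness at $n$ has the form $\tau^M(a)$ with $a\in\VL$. For this term $\tau$, there is then a witness of this form at almost all $n$. The closure of $\mathcal S$ under 3 yields a witness in $\fB$.

By \eqref{thread}, we have $\rk(b_{n+1})\le\rk(b_n)$ for almost all $n$. Hence these ranks have an eventual value $\rk^*(b)\in M$, and $b\in^{\fB}b'$ implies $\rk^*(b)<\rk^*(b')$. So $\fB$ is well-founded, and it is extensional by \eqref{los}. Let $\varrho:\fB\to\ol M$ be its transitive collapse. Then
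\begin{equation}\label{rank}
\rk(\varrho(b))\le\rk^*(b).
\end{equation}

We claim that $\varrho(b)=\lim b$ whenever $b_n\in\VL$ for almost all $n$, and argue by induction on $\rk^*(b)$. If $d\in^{\fB}b$, then $\rk^*(d)<\lambda$. By \eqref{thread}, the sequence $d$ is therefore eventually constant, with a value $v\in\lim b$, and $\varrho(d)=v$ by induction. Conversely, for $v\in\lim b$, the constant string $v$ is an $\in^{\fB}$-element of $b$. This proves the claim.

Every element of $\VL$ is the limit of a member of $\mathcal S$, so $\ol M$ interprets $c$ by $\VL$. By \eqref{los}, $\ol M$ satisfies $ZF^-+V=L(c)$. Thus $\ol M$ has the form $L_\alpha(\VL)$, belongs to $V$, and is a level. By \eqref{rank}, $\ol M\subseteq M$.

Finally, all the given $k_n$ are in $E_0$. So every $\vec u_n$ has the same theory in $M$ as $\vec u_0$, and (a) follows from \eqref{los}. For $\tau$ as in (b), the ordinals $\tau^M(\vec u_n)$ are non-increasing, and (b) follows from \eqref{los} and \eqref{rank}. Both conclusions are absolute, so they hold in $V$.
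\end{proof}

\subsection{Small hulls.}\label{hulls}

\begin{definition}
For $h\in\EE$ with critical point $\kappa<\lambda$, let
\[
\HH(h):=\{h(f)[\kappa]\mid f\in\VL\}.
\]
\end{definition}

The relation $u\in\HH(h)$ is expressed by a formula over $\VL$ in $u$ and $h$.

\begin{lem}\label{hull}
Let $h\in\EE$ have critical point $\kappa<\lambda$.
\begin{itemize}
\item[(a)] $V_\kappa\subseteq\rg h\subseteq\HH(h)$ and $\kappa\in\HH(h)$.
\item[(b)] $\HH(h)$ is closed under the functions definable over $\fA$ without parameters, and under forming $\omega$-sequences.
\item[(c)] $\HH(h)$ contains at most $2^\kappa$ subsets of $V_{h(\kappa)}$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), use $f[\nu]:=u$ and $f[\nu]:=\nu$ for $\nu<\kappa$.

For (b), let $F$ be definable and put $f[\nu]:=F(f_1[\nu],\dots,f_l[\nu])$ for $\nu<\kappa$. Then $h(f)[\kappa]=F(h(f_1)[\kappa],\dots,h(f_l)[\kappa])$. Likewise, $f[\nu]:=(f_i[\nu]\mid i<\omega)$ gives $h(f)[\kappa]=(h(f_i)[\kappa]\mid i<\omega)$.

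For (c), note that $h(f)[\kappa]\subseteq V_{h(\kappa)}$ implies $h(f)[\kappa]=h(f\cap V_\kappa)[\kappa]$.
\end{proof}

We need to place an arbitrary parameter in such a hull without changing the critical sequence. This is done by the argument that Laver used to construct his anticipating functions (\cite{La78}).

\begin{lem}\label{capture}
For every $x\in\VL$ there is $h\in\EE$ with critical sequence $\vec\kappa$ and $x\in\HH(h)$.
\end{lem}

\begin{proof}
Say that $x$ \emph{escapes} a sequence $\vec\mu$ if there is no $h\in\EE$ with critical sequence $\vec\mu$ and $x\in\HH(h)$. Choose $f\in\VL$ such that for each $\nu<\kappa_0$, if anything escapes $(\nu)^\frown\vec\kappa$, then $f[\nu]$ does. This property of $f$ holds in $N$.

Apply $j$, and use $j(\EE)=\EE$ and $(\kappa_0)^\frown j(\vec\kappa)=\vec\kappa$. We find that if anything escapes $\vec\kappa$, then $j(f)[\kappa_0]$ does. But $j(f)[\kappa_0]\in\HH(j\uhr\VL)$.
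\end{proof}

\begin{lem}\label{reference}
For every $x\in\VL$ there are $\ell_n,\ell'_n\in\EE$ for $n<\omega$, both with critical sequence $(\kappa_{n+i}\mid i<\omega)$, such that:
\begin{itemize}
\item[(a)] $\ell_{n+1}=\ell_n(\ell'_n)$,
\item[(b)] $x$ and $\ell_n$ belong to $\HH(\ell'_n)$,
\item[(c)] $x$ and all $\ell_m,\ell'_m$ with $m>n$ belong to $\HH(\ell_n)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x_0:=x$. Using Lemma \ref{capture}, choose recursively $h_n\in\EE$ with critical sequence $\vec\kappa$, and $x_{n+1}\in\VL$, such that
\[
x_n=h_n(x_{n+1})[\kappa_0],\qquad\text{and}\qquad h_{n-1}\in\HH(h_n)\ \text{ if }n>0.
\]
(For $n>0$, apply the lemma to the pair $(x_n,h_{n-1})$.) Let $\pi_0:=\id$ and $\pi_{n+1}:=\pi_n\circ h_n$, and define
\[
\ell_n:=\pi_n(h_n),\qquad\ell'_n:=\pi_n(h_{n+1}).
\]
These embeddings lie in $\EE$. They have the required critical sequence, as $\pi_n(\kappa_i)=\kappa_{n+i}$.

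We have $\ell_n\circ\pi_n=\pi_n\circ h_n=\pi_{n+1}$. Evaluating at $h_{n+1}$ gives (a). For $m>n$, it also gives
\[
\ell_m,\ell'_m\in\rg\pi_m\subseteq\rg\pi_{n+1}\subseteq\rg\ell_n\subseteq\HH(\ell_n).
\]
Next, $h_n$ and $x_{n+1}$ belong to $\HH(h_{n+1})$. Applying $\pi_n$, we see that $\ell_n$ and $\pi_n(x_{n+1})$ belong to $\HH(\ell'_n)$.

It remains to treat $x$. Applying $\pi_i$ to the equation for $x_i$ gives $\pi_i(x_i)=\pi_{i+1}(x_{i+1})[\kappa_i]$. Hence
\[
x=\ell_n\big(\pi_n(x_{n+1})\big)[\kappa_n][\kappa_{n-1}]\cdots[\kappa_0].
\]
By Lemma \ref{hull} (a) and (b), the right side lies in both $\HH(\ell_n)$ and $\HH(\ell'_n)$.
\end{proof}

\section{$\boldsymbol{\bigcap_{\xi<\eta}D_\xi}$ is dense.}\label{proofdist}

We now reach the contradiction which proves Theorem \ref{dist}. Among the obstructions for $\vec\kappa$ in $M$, fix one of least length, say $(\vec Q,(D_\xi\mid\xi<\eta))$. By Lemma \ref{good}, write $(D_\xi\mid\xi<\eta)=\sigma^M(x')$ with a term $\sigma$ and $x'\in\VL$. Fix a well-ordering $\lhd$ of $V_\lambda$, and let
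\[
x:=(\vec\kappa,\vec Q,\lhd,x').
\]
Take $\ell_n$ and $\ell'_n$ for this $x$ as in Lemma \ref{reference}. There are four steps.

\begin{itemize}
\item[A)] We define a condition $r\in Q$, each coordinate of which is generic over a small hull.
\item[B)] We find sets $B_n$ dense below $r(n)$, all of whose elements can be mapped to the same point.
\item[C)] We apply the Limit Lemma to the conditions in $\prod_nB_n$.
\item[D)] We obtain a bound below $\eta$.
\end{itemize}

\subsubsection*{A) Constructing $\boldsymbol r$.}

Since $Q_n\subseteq V_{\kappa_{n+1}}$, at most $2^{\kappa_n}$ dense open subsets of $Q_n$ belong to $\HH(\ell'_n)$, by Lemma \ref{hull} (c). As $Q_n$ is $\le2^{\kappa_n}$-closed, they have a common element. Let $r(n)$ be the $\lhd$-least one.

For every $m$, the condition $r(m)$ is definable from $x$, $m$ and $\ell'_m$. By Lemma \ref{reference} (c) and Lemma \ref{hull} (b), it follows that
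\begin{equation}\label{tail}
x,\quad(\ell_m\mid m>n),\quad r\uhr[n+1,\omega)\quad\text{belong to }\HH(\ell_n).
\end{equation}
Form the inverse limits $\Lambda_n:=\ell_n\circ\ell_{n+1}\circ\cdots$, and put
\[
y_n:=\Lambda_n(x),\qquad t_n:=\Lambda_n\big(r\uhr[n,\omega)\big),\qquad z_n:=(y_n,t_n).
\]
The map $\Lambda_{n+1}$ fixes $r(n)\in V_{\kappa_{n+1}}$. So Lemma \ref{inv} gives
\begin{equation}\label{rec}
y_n=\ell_n(y_{n+1}),\qquad t_n=\{(n,\ell_n(r(n)))\}\cup\ell_n(t_{n+1}).
\end{equation}

\begin{lem}\label{fz}
For every $n$, there is $f\in\HH(\ell'_n)$ with $\ell_n(f)[\kappa_n]=z_{n+1}$. Moreover, $z_{n+1}\in\HH(\ell'_n)$.
\end{lem}

\begin{proof}
Let $w:=\Lambda_{n+2}\big((x,\,r\uhr[n+1,\omega))\big)$, so that $z_{n+1}=\ell_{n+1}(w)$. By \eqref{tail} and Lemma \ref{inv} (d), we have $w\in\HH(\ell_n)$, say $w=\ell_n(g)[\kappa_n]$. Let $f:=\ell'_n(g)\in\HH(\ell'_n)$. As $\crit(\ell'_n)=\kappa_n$,
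\[
\forall\nu<\kappa_n\quad f[\nu]=\ell'_n(g[\nu]).
\]
Apply $\ell_n$ to this statement and use $\ell_n(\ell'_n)=\ell_{n+1}$. This gives
\[
\forall\nu<\kappa_{n+1}\quad\ell_n(f)[\nu]=\ell_{n+1}\big(\ell_n(g)[\nu]\big).
\]
For $\nu=\kappa_n$, we obtain $\ell_n(f)[\kappa_n]=\ell_{n+1}(w)=z_{n+1}$. Since $\ell_n$, $f$ and $\kappa_n$ are in $\HH(\ell'_n)$, so is $z_{n+1}$.
\end{proof}

\subsubsection*{B) The sets $\boldsymbol{B_n}$.}

\begin{lem}\label{Bn}
For every $n$, there is $B_n\subseteq Q_n$ dense below $r(n)$ such that for each $q\in B_n$, some $k\in E_n$ satisfies
\[
\crit(k)\ge\kappa_n,\qquad k(z_{n+1})=\ell_n(z_{n+1}),\qquad k(q)=\ell_n(r(n)).
\]
\end{lem}

\begin{proof}
Write $z:=z_{n+1}$, and take $f$ from Lemma \ref{fz}. For $q\in Q_n$, let
\[
T(q):=\big\{(\nu,\ol q)\in\kappa_n\times V_{\kappa_n}\ \big|\ \exists k\in E_n\ \big(\crit(k)\ge\nu\ \wedge\ k(f[\nu])=z\ \wedge\ k(\ol q)=q\big)\big\}.
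\]
The function $T$ has at most $2^{\kappa_n}$ values. It is definable over $\fA$ from $f$, $z$, $\kappa_n$ and $Q_n$, so $T\in\HH(\ell'_n)$.

Let $O$ be the set of $q\in Q_n$ such that every fibre of $T$ is either dense below $q$ or has no element $\le q$. For a single fibre, this requirement defines a dense open set. By the closure of $Q_n$, the set $O$ is therefore dense open. It belongs to $\HH(\ell'_n)$, so $r(n)\in O$. Hence the fibre
\[
B_n:=\{q\in Q_n\mid T(q)=T(r(n))\},
\]
which contains $r(n)$, is dense below $r(n)$.

By elementarity, for any $q\in Q_n$ the set $\ell_n(T(q))$ consists of those $(\nu,\ol q)\in\kappa_{n+1}\times V_{\kappa_{n+1}}$ for which
\[
\exists k\in E_n\ \big(\crit(k)\ge\nu\ \wedge\ k(\ell_n(f)[\nu])=\ell_n(z)\ \wedge\ k(\ol q)=\ell_n(q)\big).
\]
We have $\ell_n(f)[\kappa_n]=z$, and $\ell_n\in E_n$ by Lemma \ref{root}. So $k=\ell_n$ witnesses that $(\kappa_n,q)\in\ell_n(T(q))$. If $q\in B_n$, it follows that $(\kappa_n,q)\in\ell_n(T(r(n)))$. Any witness $k$ for this is as required.
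\end{proof}

\subsubsection*{C) All conditions in $\boldsymbol{\prod_nB_n}$ have the same theory.}

By Lemma \ref{inv} (c), the first component of $y_0=\Lambda_0(x)$ is the sequence $\vec\kappa^*:=\Lambda_0(\vec\kappa)$. Its $i$-th entry is $\ell_0\circ\dots\circ\ell_i(\kappa_i)=\kappa_{2i+1}$. So $\vec\kappa^*$ is a subsequence of $\vec\kappa$, and by Lemma \ref{obs} (b),
\begin{equation}\label{sub}
M\text{ contains an obstruction for }\vec\kappa^*\text{ of length }\eta.
\end{equation}

\begin{prop}\label{homog}
Let $p\in\prod_nB_n$. Then $(x,p)$ and $(y_0,t_0)$ satisfy the same formulas in $M$. If $\tau$ is a term and $\tau^M(x,p)$ is an ordinal, then $\tau^M(x,p)\le\tau^M(y_0,t_0)$.
\end{prop}

\begin{proof}
Let $k_n\in E_n$ be given by Lemma \ref{Bn} for $q=p(n)$, and let $p_n:=(p\uhr n)\cup t_n$. The embedding $k_n$ fixes $p\uhr n\in V_{\kappa_n}$, sends $p(n)$ to $\ell_n(r(n))$, and agrees with $\ell_n$ at $y_{n+1}$ and $t_{n+1}$. By \eqref{rec},
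\[
k_n(y_{n+1})=y_n\qquad\text{and}\qquad k_n(p_{n+1})=p_n.
\]
The strings $(y_n\mid n<\omega)$ and $(p_n\mid n<\omega)$ have the limits $x$ and $p$, and $p_0=t_0$. Let $\ol M\subseteq M$ be the level which the Limit Lemma provides for them. It suffices to show that $\ol M=M$.

By \eqref{sub}, $M$ satisfies that there is an obstruction for the first component of $y_0$. So $\ol M$ satisfies that there is an obstruction for the first component of $x$, which is $\vec\kappa$. The minimality of $M$ gives $\ol M=M$.
\end{proof}

\subsubsection*{D) A bound below $\boldsymbol\eta$.}

In $M$, the tuple $x$ has the following property:
\begin{quote}
it is a quadruple $(\vec\mu,\vec R,a,b)$ such that $(\vec R,\sigma(b))$ is an obstruction for $\vec\mu$, and there is no shorter obstruction for $\vec\mu$.
\end{quote}
By Proposition \ref{homog}, so does $y_0$. Let $\eta^*$ be the length of the obstruction which $y_0$ defines in this way. It is a shortest obstruction for $\vec\kappa^*$ in $M$, so \eqref{sub} gives $\eta^*\le\eta$.

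Let $\tau$ be the term which assigns to such a quadruple and a condition $p$ the least $\xi$ with $p\notin\sigma(b)(\xi)$. Put $\xi^*:=\tau^M(y_0,t_0)$. For $p\in\prod_nB_n$, the ordinal $\tau^M(x,p)$ is less than the length of the obstruction defined by $x$. Hence Proposition \ref{homog} yields
\[
\tau^M(x,p)\le\xi^*<\eta^*\le\eta.
\]
As $\xi^*$ does not depend on $p$, the set $\prod_nB_n$ is disjoint from $D:=\bigcap_{\xi\le\xi^*}D_\xi$.

On the other hand, $\bigcap_{\xi<\xi^*}D_\xi$ is dense, by Lemma \ref{obs} (a) and the minimality of $\eta$. It is also open, so its intersection $D$ with $D_{\xi^*}$ is dense open. Take $q\le r$ in $D$, and for every $n$ choose $p(n)\le q(n)$ in $B_n$. Then $p\in D\cap\prod_nB_n$.

This contradiction proves Theorem \ref{dist}.\qed

\section{The inner model $\boldsymbol{L(\pw(\aleph_\omega))}$.}\label{model}

We return to the forcing $\PP$ of Chapter \ref{forcing} and the model $W=N[G]$. As in \cite{GK} and \cite{FK}, the cardinals of the choiceless model are controlled by an approximation lemma for its sets of ordinals. Here it says that each value of a function on the ordinals can be read off from a stem.

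\begin{lem}[Approximation Lemma]\label{approx}
Let $\beta$ be an ordinal and $f:\beta\to\Ord$ a function in $W$. Then there is a partial function $F:\beta\times S\to\Ord$ in $N$ with the following property. For every $\xi<\beta$, there is $s\in G_S$ with $(\xi,s)\in\dom F$, and $F(\xi,s)=f(\xi)$ for all such $s$.
\end{lem}

\begin{proof}
The forcing relation is that of $N$. Let $\dot f\in N$ be a name for $f$ which every condition forces to be a function from $\beta$ into the ordinals. For $s\in\PP_n$ and $q\in Q$, let $s^\frown q\in\PP$ consist of $s$ followed by $q\uhr[n,\omega)$. Say that $q$ \emph{reduces $\xi$ at $n$} if
\[
\{s\in\PP_n\mid s^\frown q\text{ decides }\dot f(\xi)\}
\]
is dense in $\PP_n$. Let $D_\xi$ be the set of $q\in Q$ which reduce $\xi$ at almost all $n$. The sequence $(D_\xi\mid\xi<\beta)$ belongs to $N$. Reducing $\xi$ at $n$ depends only on $q\uhr[n,\omega)$ and passes to extensions, so $D_\xi$ is $*$-open.

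We check in $V$ that $D_\xi$ is dense. Given $q$ and $n$, run through the $\kappa_n$ many $s\in\PP_n$. For each of them, extend $s$ and the current tail on $[n,\omega)$ so as to decide $\dot f(\xi)$. The tails form a descending sequence. By $\le\kappa_n$-closure, we can take lower bounds at limit stages and at the end. This yields an extension of $q$ which reduces $\xi$ at $n$ and agrees with $q$ below $n$. Do this for $n=0,1,2,\dots$ in turn. Each coordinate is changed in only finitely many rounds, and the resulting condition lies in $D_\xi$.

By Theorem \ref{dist} and genericity, some member of $G$ has its $Q$-part $q$ in $\bigcap_{\xi<\beta}D_\xi$. Let $F(\xi,s)$ be the value which $s^\frown q$ forces for $\dot f(\xi)$, if there is one. If $s\in G_S$, then $s^\frown q\in G$, so this value is $f(\xi)$. If $q$ reduces $\xi$ at $n$, then $G_n$ contains some $s$ with $(\xi,s)\in\dom F$.
\end{proof}

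\begin{prop}\label{card}
Above $\lambda$, the models $N$ and $W$ have the same cardinals and the same regular cardinals.
\end{prop}

\begin{proof}
Let $\gamma>\lambda$ be a cardinal of $N$, let $\beta<\gamma$, and let $f:\beta\to\gamma$ be in $W$. Take $F$ from Lemma \ref{approx}. Then $\rg f\subseteq\gamma\cap\rg F$. In $N$, the latter set has cardinality at most $|\beta\times\lambda|<\gamma$. So $f$ is not onto, and $f$ is bounded if $\gamma$ is regular in $N$.
\end{proof}

\begin{prop}\label{meas}
Let $\gamma>\lambda$, and let $U$ be a $\gamma$-complete nonprincipal ultrafilter on $\gamma$ in $N$. Then $U$ generates a $\gamma$-complete nonprincipal ultrafilter in $W$.
\end{prop}

\begin{proof}
We show that every $f:\gamma\to\beta$ in $W$ with $\beta<\gamma$ is constant on a member of $U$. Take $F$ from Lemma \ref{approx}, and discard its values $\ge\beta$. In $N$, each $s\in S$ partitions $\gamma$ into fewer than $\gamma$ pieces, according to the value of $F(\xi,s)$ or its being undefined. Let $Y_s$ be the unique piece in $U$. As $|S|=\lambda<\gamma$, we have $Y:=\bigcap_{s\in S}Y_s\in U$.

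For $\xi,\xi'\in Y$, choose $s\in G_S$ with $(\xi,s)\in\dom F$. Then
\[
f(\xi)=F(\xi,s)=F(\xi',s)=f(\xi').
\]

Applied to characteristic functions, this shows that $U$ generates an ultrafilter in $W$. Given a sequence of fewer than $\gamma$ members of this ultrafilter, apply it to the function which sends $\xi$ to the index of the first member omitting $\xi$, with one extra value if there is none. The constant value must be the extra one, which proves $\gamma$-completeness.
\end{proof}

\begin{prop}\label{theta}
$\Theta^W=\Theta^N$. For every $\beta<\Theta^W$, there is in $W$ a surjection from $\pw(\lambda)$ onto $\pw(\beta)$.
\end{prop}

\begin{proof}
In $W$, the set $\VL$ is in bijection with the subset $\pw(\lambda)^V$ of $\pw(\lambda)^W$. So $\pw(\lambda)^W$ maps onto $\VL$, and $\Theta^N\le\Theta^W$.

Conversely, let $0<\beta<\Theta^W$. By Lemma \ref{WNG}, there is a surjection $g:\VL\to\beta$ in $N[G]$, say with name $\dot g\in N$. In $N$, send $(p,u)\in\PP\times\VL$ to $\xi<\beta$ if $p\Vdash\dot g(\check u)=\check\xi$, and to $0$ if there is no such $\xi$. This map is onto $\beta$, and $\PP\times\VL$ is coded by a subset of $\VL$. Hence $\beta<\Theta^N$.

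Finally, Lemma \ref{approx} for characteristic functions shows that every $X\subseteq\beta$ in $W$ has the form $\{\xi\mid\exists s\in G_S\ (\xi,s)\in u\}$ for some $u\in\pw(\beta\times S)^N$. In $N$, we have $|\beta\times S|<\Theta^N$, so $\pw(\beta\times S)$ is a surjective image of $\VL$ by Fact \ref{woodin}. Composing these maps proves the last claim.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemma \ref{below}, $\lambda=\aleph_\omega$ in $V[G]$, with $GCH$ below. The relations between $N$ and $W$ are given by Lemma \ref{WNG} and Propositions \ref{card}, \ref{meas} and \ref{theta}. In particular, $(\lambda^+)^N=(\aleph_{\omega+1})^W$. The assertions about $W$ now follow from these propositions and Fact \ref{woodin}.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Fact \ref{gch}, we may start from a model of the hypotheses of the theorem. Over $V[G]$, force $GCH$ at and above $\lambda$ by the usual $\le\lambda$-closed class iteration. This adds no subsets of $\lambda$, so $L(\pw(\aleph_\omega))$ is still $W$.
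\end{proof}

\section{Discussion and Remarks}

The construction is not confined to $\aleph_\omega$. Let $\delta$ be a countable limit ordinal, and choose $\beta_n<\omega_1$ with $\delta=2+\sum_n(\beta_n+3)$. The partial orders $Q_n:=\Col(\kappa_n^{+\beta_n+2},{<}\kappa_{n+1})$ are again adapted to $\vec\kappa$, and the resulting product turns $\lambda$ into the strong limit cardinal $\aleph_\delta$. Lemma \ref{WNG} and Chapter \ref{model} apply without change. So the conclusions about $\Theta$ can also hold in $L(\pw(\aleph_\delta))$.

Propositions \ref{card} and \ref{meas} do not depend on knowing the cardinal structure of $L(\VL)$. Whenever an ordinal above $\lambda$ is a cardinal, regular, singular or measurable in $N$, it is so in $W$. Further results of this kind under $I0$ therefore transfer directly to $L(\pw(\aleph_\omega))$.

Our argument gives the conclusions of \cite{Di} on the size of $\Theta$ and on the existence of measurable cardinals. It does not produce generic $I0$ at $\aleph_\omega$, and we do not claim that $\aleph_\omega$ is J\'onsson in $V[G]$.

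Finally, we have only an upper bound for the consistency strength. The embedding $j$ is used twice: through Fact \ref{woodin} to supply many cardinals below $\Theta$, and through Theorem \ref{dist} to preserve them. We do not know whether supercompact cardinals suffice for a model of $ZFC$ in which $\aleph_\omega$ is a strong limit and $L(\pw(\aleph_\omega))\vDash\Theta>\aleph_{\omega_4}$.

\end{document}
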